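\documentclass[11pt,reqno]{amsart}
\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NV}{\mathfrak{X}^{\times}(M)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\title{Short vortex lines and non-mixing of the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cardona and Torres de Lizaur used contact geometry to show that the Euler
equations on a closed Riemannian three-manifold are non-mixing in the
$C^1$-topology, even after fixing the homotopy class of a non-vanishing
vorticity, a non-zero helicity and a large energy. We give a short, elementary
and self-contained proof, in which solutions are told apart by the shortest
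period of a closed vortex line. The argument works for every helicity and every
positive energy, and it yields infinitely many disjoint invariant open sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed oriented Riemannian three-manifold with volume form
$\mu$. The velocity $u$ and the pressure $p$ of an ideal fluid filling $M$
satisfy the Euler equations
\begin{equation}\label{eq:euler}
\partial_t u+\nabla_u u=-\nabla p,\qquad \operatorname{div}u=0.
\end{equation}
Fix a regularity class $C^k$, where $k=\infty$ or $k>1$ is not an integer.
Equations \eqref{eq:euler} are locally well posed in this class \cite{EM}, and
we write $\varphi_t$ for the resulting local flow on the space
$\mathfrak{X}_\mu(M)$ of divergence-free $C^k$ fields.

One may ask whether $\varphi_t$ carries every open set across every other one,
once the classical conserved quantities are fixed. Khesin, Kuksin and
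Peralta-Salas \cite{KKP1,KKP2} gave negative answers by means of KAM theory,
in topologies that control more than four derivatives. Lowering this threshold
is Problem~31 in \cite{KMS}. Cardona and Torres de Lizaur \cite{CT} reached the
$C^1$-topology, and did so within each homotopy class of non-vanishing
vorticities. Khesin \cite{Kh} then gave a short proof of $C^1$ non-mixing that
compares vorticities with and without zeros. As he points out, the case of
non-vanishing vorticities in a given homotopy class is not covered by that
argument.

Our aim is to give an elementary proof in this case. Let $\mathcal{V}_{a,h,e}$
consist of those $u\in\mathfrak{X}_\mu(M)$ of energy $e$ whose vorticity has no
zeros, has helicity $h$, and belongs to the homotopy class $a$ of non-vanishing
vector fields.

\begin{theorem}\label{thm:main}
For every homotopy class $a$, every $h\in\R$ and every $e>0$, the space
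$\mathcal{V}_{a,h,e}$ contains non-empty, pairwise disjoint, $C^1$-open subsets
$U_1,U_2,\dots$, each invariant under the Euler flow. In particular,
\[
\varphi_t(U_i)\cap U_j=\emptyset\qquad (i\neq j)
\]
for as long as the flow is defined.
\end{theorem}

The main theorem of \cite{CT} (Theorem~1 there) is the existence of two
non-empty $C^1$-open sets with the displayed property, for $h\neq0$ and
$e\geq e_0(a,h)$. It follows by taking $C_{a,h,e}=U_1$ and $N_{a,h,e}=U_2$. We
do not address the second theorem of \cite{CT}, on continuous first integrals
coming from embedded contact homology.

The idea is the following. Since vorticity is transported, the periods of its
closed orbits are conserved. All the fields that are $C^0$-close to a given
non-vanishing one have periods bounded away from zero. On the other hand, a
tiny plug creates a closed orbit of tiny period, which survives $C^0$-small
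perturbations. These two behaviors cannot mix. Helicity and energy are then
prescribed together, by tuning the frequency of one wave and multiplying by a
constant.

The proof in \cite{CT} separates vorticities of contact type from vorticities
that are robustly not of contact type. It draws on the Lutz--Martinet theorem,
normal forms near transverse knots, elliptic estimates for primitives, the
McDuff--Sullivan criterion, and a vortex stretching construction. None of these
is needed here. Besides the conservation laws, we use the Arzel\`a--Ascoli
theorem, Brouwer's theorem for the disk and the Helmholtz decomposition.

Several ingredients have earlier sources. The strategy of separating open sets
by a transported property of the vorticity is that of \cite{KKP1}, and the
$C^0$-persistence of closed orbits is also a step in \cite[Section~3.3]{CT}.
Invariants attached to closed vortex lines are suggested in
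\cite[Section~I.9]{AK}. The work closest to ours is that of Cardona, Chaidez and
Torres de Lizaur \cite[Section~6]{CCT}, where the shortest period is used to
show that coadjoint orbits are nowhere dense in helicity level sets. There it
serves as a locally defined continuous invariant for the $C^1$-topology on
vorticities, which corresponds to the $C^2$-topology on velocities. Our
observation is that one-sided bounds on it hold in the $C^0$-topology, and that
they suffice. The plug is an axisymmetric construction of the kind introduced
by Wilson \cite{W} and made volume-preserving by G.~Kuperberg \cite{Kup}; it is
a zero-free relative of the vortex plug of \cite{Kh}. Finally, the existence of
a vorticity in each homotopy class is a known case of Gromov's $h$-principle
\cite{Gr}. We include a direct proof, modeled on Kuiper's corrugations
\cite{Kui}.

Section~\ref{s:classical} sets up the notation and the conservation laws.
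Section~\ref{s:open} proves the two bounds on the shortest period.
Section~\ref{s:data} builds the initial conditions, and Section~\ref{s:main}
deduces Theorem~\ref{thm:main}.

\section{Vorticity and the classical invariants}\label{s:classical}

The vorticity $X=\curl u$ of a field $u$ is defined by $\iota_X\mu=du^\flat$,
where $u^\flat=g(u,\cdot)$. The energy of $u$ and the helicity of $X$ are
\[
\mathcal{E}(u)=\int_M|u|^2\mu,\qquad \mathcal{H}(X)=\int_M\alpha\wedge d\alpha .
\]
Here $\alpha$ is any primitive of $\iota_X\mu$; by Stokes' theorem the choice
does not matter.

By the Helmholtz decomposition, each smooth one-form $\alpha$ is an
$L^2$-orthogonal sum $\alpha=u_\alpha^\flat+dq$, with $u_\alpha$ smooth and
divergence-free. The map $\alpha\mapsto u_\alpha$ is linear, and
\begin{equation}\label{eq:proj}
\iota_{\curl u_\alpha}\mu=d\alpha,\qquad
\mathcal{E}(u_\alpha)\leq\|\alpha\|_{L^2}^2 .
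\end{equation}

Let $u_t=\varphi_t(u_0)$ be a solution of \eqref{eq:euler}, and let $\phi_t$ be
the isotopy of $M$ generated by $u_t$. In all our regularity classes the maps
$\phi_t$ are volume-preserving diffeomorphisms of class at least $C^1$, and
Helmholtz's transport law holds:
\begin{equation}\label{eq:transport}
\curl u_t=(\phi_t)_*\curl u_0 .
\end{equation}
Energy and helicity are constant in time (see \cite{AK} for these classical
facts). If $\curl u_0$ has no zeros, then \eqref{eq:transport} is a homotopy of
non-vanishing fields. Thus $\mathcal{V}_{a,h,e}$ is invariant under $\varphi_t$.

\section{Open conditions on periods}\label{s:open}

Let $\NV$ be the space of continuous non-vanishing vector fields on $M$, with
the $C^0$-topology. We allow fields that are merely continuous in order to
cover the case $1<k<2$.

\subsection{The shortest period}

\begin{defi}
For $X\in\NV$, let $\tau(X)$ be the infimum of the numbers $T>0$ such that
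$\dot\gamma=X(\gamma)$ has a $T$-periodic solution $\gamma\in C^1(\R,M)$. If
there is no such $T$, set $\tau(X)=\infty$.
\end{defi}

A $C^1$-diffeomorphism $\phi$ maps the integral curves of $X$ to those of
$\phi_*X$, without changing their parametrization. Hence
\begin{equation}\label{eq:inv}
\tau(\phi_*X)=\tau(X).
\end{equation}

\begin{lemma}\label{lem:lsc}
The function $\tau$ is strictly positive and lower semicontinuous on $\NV$.
\end{lemma}

\begin{proof}
Suppose that $X_n\to X$ in $\NV$ and $\tau(X_n)\to T<\infty$. Choose periodic
integral curves $\gamma_n$ of $X_n$ with periods $T_n\to T$. Their speeds are
uniformly bounded, so by Arzel\`a--Ascoli a subsequence converges locally
uniformly to a curve $\gamma$ with $\gamma(t+T)=\gamma(t)$. The derivatives
$X_n(\gamma_n)$ converge locally uniformly too, so $\dot\gamma=X(\gamma)$. If
$T=0$, the lengths of the loops $\gamma_n$ tend to zero and $\gamma$ is
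constant, which is impossible since $X$ has no zeros. Therefore $T>0$ and
$\tau(X)\leq T$. This proves semicontinuity, and the case $X_n=X$ proves
positivity.
\end{proof}

\subsection{A robust closed orbit}

\begin{defi}
A \emph{half-turn tube of rate $\lambda>0$} for $X\in\NV$ is a smoothly embedded
solid torus $K\subset M$, with coordinates $w\in\mathbb{C}$, $|w|\leq2$, and
$\theta\in\R/2\pi\mathbb{Z}$, on which
\[
d\theta(X)=\lambda,\qquad dw(X)=\tfrac{i}{2}\lambda w .
\]
\end{defi}

The name refers to the return map $w\mapsto-w$. For a constant $c>0$, the same
$K$ is a half-turn tube of rate $c\lambda$ for $cX$.

\begin{lemma}\label{lem:tube}
If $X$ has a half-turn tube of rate $\lambda$, then $\tau\leq4\pi/\lambda$ on a
neighborhood of $X$ in $\NV$.
\end{lemma}

\begin{proof}
Let $\mathcal{O}$ be the open neighborhood of $X$ formed by the fields $Y$ with
\[
d\theta(Y)>\frac{\lambda}{2}\quad\text{and}\quad
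\left|\frac{dw(Y)}{d\theta(Y)}-\frac{iw}{2}\right|<\frac{1}{2\pi}
\qquad\text{on }K .
\]
Smooth fields are dense in $\mathcal{O}$, so by Lemma~\ref{lem:lsc} it is enough
to bound $\tau(Y)$ for smooth $Y\in\mathcal{O}$.

Consider the orbit of $Y$ that starts at $(w_0,0)$, where $|w_0|\leq1$, and
parametrize it by $\theta$. While it stays in $K$, the derivative of
$e^{-i\theta/2}w(\theta)$ has modulus less than $1/2\pi$, and so
\[
|e^{-i\theta/2}w(\theta)-w_0|<1\qquad\text{for }0\leq\theta\leq2\pi .
\]
In particular $|w(\theta)|<2$, and the orbit does stay in $K$ up to
$\theta=2\pi$. The return map $P(w_0)=w(2\pi)$ is continuous and satisfies
$|P(w_0)+w_0|<1$. Thus $w_0\mapsto\frac12(w_0+P(w_0))$ sends the closed unit
disk to itself, and it has a fixed point by Brouwer's theorem. This point is
fixed by $P$. The orbit through it closes after one turn, which takes time less
than $4\pi/\lambda$.
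\end{proof}

\section{Initial conditions with short vortex lines}\label{s:data}

All the objects constructed in this section are smooth.

\subsection{A vorticity in each homotopy class}

\begin{lemma}\label{lem:class}
Every homotopy class $a$ contains a non-vanishing field of the form $\curl v$.
\end{lemma}

\begin{proof}
For $n\in T_pM$ and $s\in\R/2\pi\mathbb{Z}$, define a linear map of $T_pM$ by
\[
L_{n,s}\,\xi=\xi+2\cos s\;n\times\xi+\cos2s\;n\times(n\times\xi).
\]
The middle term is orthogonal to the other two, and
$g(\xi,n\times(n\times\xi))=-|n\times\xi|^2$. Since $4\cos^2s-2\cos2s=2$, we get
\begin{equation}\label{eq:L}
|L_{n,s}\,\xi|^2=|\xi|^2+\big(2+|n|^2\cos^22s\big)\,|n\times\xi|^2 .
\end{equation}
So $L_{n,s}$ fixes $\xi$ if $n\times\xi=0$, and makes it strictly longer
otherwise.

Take a smooth field $V_0$ in the class $a$, and functions $f_1,\dots,f_m$ whose
gradients $n_j=\nabla f_j$ span every tangent space. At each point some
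$n_j\times V_0$ is non-zero. By \eqref{eq:L} and compactness, there is
$\delta>0$ such that
\begin{equation}\label{eq:gain}
|L_{n_m,s_m}\cdots L_{n_1,s_1}V_0|\geq|V_0|+\delta
\end{equation}
at all points of $M$ and for all $s_1,\dots,s_m$.

For $j=1,\dots,m$ in turn, choose a large constant $\kappa_j$ and set
\[
V_j=L_{n_j,\kappa_jf_j}V_{j-1},\qquad
v_j=\frac{2\sin(\kappa_jf_j)}{\kappa_j}\,V_{j-1}
+\frac{\sin(2\kappa_jf_j)}{2\kappa_j}\,n_j\times V_{j-1}.
\]
The identity $\curl(fW)=\nabla f\times W+f\curl W$ gives
$\curl v_j=V_j-V_{j-1}+O(1/\kappa_j)$, with a constant that depends only on
$f_j$ and $V_{j-1}$. We take $\kappa_j$ so large that this error is less than
$\delta/m$ everywhere. For $v=v_1+\dots+v_m$ the sum telescopes, and
\eqref{eq:gain} yields
\[
|\curl v-V_m|<|V_0|+\delta\leq|V_m| .
\]
Hence the segment from $\curl v$ to $V_m$ consists of non-vanishing fields.
Finally, the fields $L_{tn_m,\kappa_mf_m}\cdots L_{tn_1,\kappa_1f_1}V_0$,
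$t\in[0,1]$, join $V_0$ to $V_m$, and they have no zeros by \eqref{eq:L}.
\end{proof}

\subsection{A small plug}

Equip $\R^3$ with the volume form $\mu_0=dx\wedge dy\wedge dz$.

\begin{lemma}\label{lem:plug}
There are a constant $R$ and one-forms $\sigma_\lambda$ on $\R^3$, $\lambda>0$,
with the following properties, where $Z_\lambda$ is defined by
$\iota_{Z_\lambda}\mu_0=d\sigma_\lambda$.
\begin{enumerate}
\item The support of $\sigma_\lambda$ lies in the ball of radius $R/\lambda$
about the origin, and $|\sigma_\lambda|\leq R/\lambda$.
\item The field $\partial_z+tZ_\lambda$ has no zeros, for any $t\in[0,1]$.
\item The field $\partial_z+Z_\lambda$ has a half-turn tube of rate $\lambda$
inside $\supp\sigma_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the polar angle of $(x,y)$ and let $\rho=\frac12(x^2+y^2)$, so
that $\mu_0=d\rho\wedge d\theta\wedge dz$. In the half-plane
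$\{(\rho,z):\rho>0\}$ put $w=\rho-3+iz$ and $D=\{|w|\leq2\}$. Choose functions
$F$ and $\chi$ with compact support in this half-plane such that
\[
F=\tfrac14|w|^2-\rho\ \text{ on }D,\qquad \chi=1\ \text{ on }D\cup\supp F,
\]
and define
\[
\sigma_1=F\,d\theta+\Big(\int_\rho^\infty\chi(s,z)\,ds\Big)dz .
\]
This form has compact support. It is smooth, because near the axis the first
term vanishes and the second depends only on $z$. Differentiating,
\[
Z_1=F_\rho\,\partial_z-F_z\,\partial_\rho+\chi\,\partial_\theta .
\]
For $t>0$, the field $\partial_z+tZ_1$ has $\theta$-component $t$ where
$(\rho,z)\in\supp F$, and $z$-component $1$ elsewhere. This gives (2) for
$\lambda=1$. On $D\times S^1$ we have
\[
\partial_z+Z_1=\tfrac12(\rho-3)\,\partial_z-\tfrac12z\,\partial_\rho+\partial_\theta ,
\]
that is, $\dot\theta=1$ and $\dot w=iw/2$. This gives (3) for $\lambda=1$.

In general, define $\sigma_\lambda(q)=\lambda^{-1}\sigma_1(\lambda q)$ in
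Cartesian components. Then (1) holds for a suitable $R$, and
$Z_\lambda(q)=Z_1(\lambda q)$. The dilation $q\mapsto\lambda q$ therefore takes
$\partial_z+tZ_\lambda$ to $\lambda(\partial_z+tZ_1)$, which proves (2) and (3).
\end{proof}

\subsection{Prescribing helicity and energy}

We now insert the plug, and add next to it a localized Beltrami wave, a
building block familiar from \cite{DS}. As the frequency of the wave varies,
the helicity changes linearly while the energy stays bounded.

\begin{prop}\label{prop:data}
Given $a$, $h\in\R$, $e>0$ and $\Lambda>0$, there is a smooth
$u\in\mathcal{V}_{a,h,e}$ whose vorticity has a half-turn tube of rate at least
$\Lambda$.
\end{prop}

\begin{proof}
Take $X=\curl v$ from Lemma~\ref{lem:class}, and let $\alpha=v^\flat$. Choose a
flow box $B$ with coordinates $(x,y,z)$, centered at the origin, in which
$X=\partial_z$. Since $X$ preserves $\mu$, we have
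$\mu=f(x,y)\,dx\wedge dy\wedge dz$ on $B$. After replacing $x$ with
$\int_0^xf(s,y)\,ds$, we may assume that $\mu=\mu_0$, and hence
$d\alpha=dx\wedge dy$, on $B$.

Fix a function $b\not\equiv0$ with compact support in $B\setminus\{0\}$ and
with $|b_x|+|b_y|<1$. For $\kappa\in\R$ let
\[
\beta_\kappa=b\,(\sin\kappa z\;dx+\cos\kappa z\;dy).
\]
A direct computation gives
\begin{gather}
dz\wedge d\beta_\kappa=(b_x\cos\kappa z-b_y\sin\kappa z)\,\mu,\label{eq:w1}\\
\beta_\kappa\wedge d\beta_\kappa=\kappa\,b^2\mu,\qquad
\beta_\kappa\wedge d\alpha=0.\label{eq:w2}
\end{gather}
Fix $\lambda_0>0$ such that $\supp\sigma_\lambda\subset B\setminus\supp b$ for
all $\lambda\geq\lambda_0$. For these $\lambda$, let $u_{\lambda,\kappa}$ be
the divergence-free field associated in \eqref{eq:proj} with the one-form
\[
\alpha+\sigma_\lambda+\beta_\kappa ,
\]
and write $X_{\lambda,\kappa}=\curl u_{\lambda,\kappa}$.

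\smallskip
\emph{Homotopy class.} Consider $X+t(X_{\lambda,\kappa}-X)$ for $t\in[0,1]$. On
$\supp\sigma_\lambda$ this field is $\partial_z+tZ_\lambda$, which has no
zeros. On $\supp b$ its $z$-component is
$1+t(b_x\cos\kappa z-b_y\sin\kappa z)>0$, by \eqref{eq:w1}. Elsewhere it equals
$X$. Thus $X_{\lambda,\kappa}$ is non-vanishing and lies in $a$. It has a
half-turn tube of rate $\lambda$ by Lemma~\ref{lem:plug}.

\smallskip
\emph{Helicity.} The supports of $\sigma_\lambda$ and $\beta_\kappa$ are
disjoint, and Stokes' theorem gives
$\int_M\alpha\wedge d\beta_\kappa=\int_M\beta_\kappa\wedge d\alpha$. So, by
\eqref{eq:w2},
\begin{equation}\label{eq:hel}
\mathcal{H}(X_{\lambda,\kappa})
=\int_M(\alpha+\sigma_\lambda)\wedge d(\alpha+\sigma_\lambda)
+\kappa\int_Mb^2\mu .
\end{equation}

\smallskip
\emph{Energy.} The forms $\alpha+\sigma_\lambda+\beta_\kappa$ are uniformly
bounded, and $u_{\lambda,\kappa}\not\equiv0$ because its curl has no zeros. By
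\eqref{eq:proj}, the energy is continuous in $\kappa$ and
\begin{equation}\label{eq:en}
0<\mathcal{E}(u_{\lambda,\kappa})\leq E ,
\end{equation}
with $E$ independent of $\lambda\geq\lambda_0$ and of $\kappa\in\R$.

\smallskip
Now fix $\lambda\geq\max\{\lambda_0,\Lambda\sqrt{E/e}\}$. By \eqref{eq:hel} and
\eqref{eq:en}, the continuous function
$\kappa\mapsto\mathcal{H}(X_{\lambda,\kappa})/\mathcal{E}(u_{\lambda,\kappa})$
tends to $\pm\infty$ as $\kappa\to\pm\infty$. Choose $\kappa$ at which it equals
$h/e$, and set
\[
u=c\,u_{\lambda,\kappa},\qquad
c=\sqrt{e/\mathcal{E}(u_{\lambda,\kappa})}\geq\sqrt{e/E}.
\]
This rescaling multiplies both energy and helicity by $c^2$, so
$u\in\mathcal{V}_{a,h,e}$. The vorticity of $u$ has a half-turn tube of rate
$c\lambda\geq\Lambda$.
\end{proof}

\section{Application to the Euler flow}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We define numbers $1=T_0>T_1>T_2>\dots>0$ and fields
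$u^i\in\mathcal{V}_{a,h,e}$ inductively. Given $T_{i-1}$, apply
Proposition~\ref{prop:data} with $\Lambda=4\pi/T_{i-1}$ to obtain $u^i$. By
Lemma~\ref{lem:tube}, we have $\tau\leq T_{i-1}$ near $\curl u^i$. Put
$T_i=\frac12\tau(\curl u^i)$. By Lemma~\ref{lem:lsc}, we have $T_i>0$, and
$\tau>T_i$ near $\curl u^i$. Hence $\curl u^i$ belongs to
\[
\mathcal{W}_i=\text{the interior of }\{X\in\NV:\ T_i<\tau(X)\leq T_{i-1}\}.
\]
The sets $\mathcal{W}_i$ are pairwise disjoint, and $\curl$ is continuous from
the $C^1$-topology to the $C^0$-topology. Therefore the sets
\[
U_i=\{u\in\mathcal{V}_{a,h,e}:\ \curl u\in\mathcal{W}_i\}
\]
are non-empty, pairwise disjoint and $C^1$-open in $\mathcal{V}_{a,h,e}$.

Push-forward by a $C^1$-diffeomorphism is a homeomorphism of $\NV$, and it
preserves $\tau$ by \eqref{eq:inv}. So it preserves each $\mathcal{W}_i$. By
\eqref{eq:transport} and the invariance of $\mathcal{V}_{a,h,e}$, a solution of
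the Euler equations that starts in $U_i$ remains in $U_i$ for as long as it
exists.
\end{proof}

\end{document}
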